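\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}
\newcommand{\nwos}{\textsc{No-Wait Open Shop}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

\title{Approximability of the no-wait open shop}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the no-wait open shop, a job may visit its machines in any order, but once started it must be processed without a pause. The objective is to minimize the makespan.

The problem has been known to be strongly NP-hard on two machines since 1979, and a $3/2$-approximation for that case was given in 1999. For a fixed number of machines, both the ordinary open shop and the no-wait flow shop have polynomial-time approximation schemes, while the no-wait job shop is APX-hard. To our knowledge, it has remained open on which side the no-wait open shop falls, for every fixed number $m\ge 2$ of machines.

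We settle this question for all $m$. The problem is APX-hard for every fixed $m\ge 3$, even if all processing times are positive and polynomially bounded, and it has a polynomial-time approximation scheme for $m=2$. If $m$ is part of the input and jobs may skip machines, then no constant approximation ratio is possible unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

An instance of \nwos{} consists of $m$ machines and a set of jobs, where job $j$ has a processing time $p_{ij}\in\mathbb{Z}_{\ge 0}$ on machine $i$. If $p_{ij}>0$, then $j$ has an \emph{operation} of this length on $i$; otherwise it skips $i$. A schedule specifies, for each job, a nonnegative starting time and an order of its operations. The operations are executed in that order without interruption, each one beginning at the moment when the previous one ends. Operations on the same machine must have disjoint interiors. We want to minimize the \emph{makespan}, that is, the time at which the last job ends. For fixed $m$, the problem is denoted $Om\mid\text{no-wait}\mid C_{\max}$.

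\paragraph{Motivation.}
Open shops describe work whose steps can be done in any order, such as a series of tests on one product or of examinations of one patient. The no-wait condition appears when there is no room to keep a job between two steps, or when a delay would spoil it. These two features pull in opposite directions. Freedom of routing is what makes open shops easy to approximate, whereas the no-wait condition turns every job into a rigid object. It is natural to ask which of them determines the approximability of the problem.

\paragraph{Related work.}
If waiting is allowed, the open shop is polynomially solvable on two machines and NP-hard on three, by results of Gonzalez and Sahni~\cite{GS76}. Sevastianov and Woeginger~\cite{SW98} gave a polynomial-time approximation scheme (PTAS) for every fixed $m$. When $m$ is part of the input, there is no PTAS unless $\mathrm{P}=\mathrm{NP}$~\cite{W+97}, but a greedy algorithm has ratio $2$ (an observation of Racsm\'any; see~\cite{W+97}).

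The no-wait condition has mostly been studied with prescribed routes. For the no-wait flow shop, Sviridenko~\cite{Svi03} gave a PTAS for every fixed $m$. Mucha and Sviridenko~\cite{MS13} showed that for unbounded $m$ it is as hard to approximate as the asymmetric traveling salesman problem. For the no-wait job shop, Woeginger~\cite{Woe04} proved APX-hardness with three machines and three operations per job. Bansal, Mahdian and Sviridenko~\cite{BMS05} gave a PTAS for fixed $m$ and at most two operations per job. The last two results are the closest to ours. They do not apply directly to the open shop, where the routes are part of the solution.

For the no-wait open shop itself, Sahni and Cho~\cite{SC79} proved strong NP-hardness on two machines. Billaut et al.~\cite{BDST17} did the same for the variant that also forbids idle time. Sidney and Sriskandarajah~\cite{SS99} gave a $3/2$-approximation for two machines. We are not aware of an earlier approximation scheme or APX-hardness result for any $m\ge2$.

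\paragraph{Our results.}
We determine for which numbers of machines the problem has a PTAS. Our main result is that three machines already rule one out.

\begin{theorem}\label{thm:three}
There is a constant $\eps_0>0$ such that, for every fixed $m\ge3$, approximating \nwos{} on $m$ machines within a factor of $1+\eps_0$ is NP-hard. This holds even if all processing times are positive and given in unary.
\end{theorem}

\begin{theorem}\label{thm:two}
\nwos{} on two machines has a PTAS.
\end{theorem}

Theorem~\ref{thm:two} allows skipped machines and Theorem~\ref{thm:three} does not use them, so the classification holds under either convention. Running the jobs one after another is an $m$-approximation. Hence a constant ratio is attainable for every fixed $m$. In contrast to the ordinary open shop, this fails when $m$ is unbounded.

\begin{theorem}\label{thm:many}
If the number of machines is part of the input and jobs may skip machines, then approximating \nwos{} within any constant factor is NP-hard.
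\end{theorem}

The proof of Theorem~\ref{thm:three} is built on \emph{swaps}. Suppose that one job moves from machine $A$ to machine $B$ at the moment when another moves from $B$ to $A$. Then neither job can be shifted slightly with respect to the other. A job with three operations can take part in two swaps, and four such jobs can form a cycle of swaps, shown in Table~\ref{tab:block}. The cycle closes only if the four middle operations satisfy an exact linear equation. An arbitrarily small error in this equation therefore costs a substantial amount of idle time. On two machines a job takes part in at most one swap, so there are no such cycles, and processing times can be rounded.

The main task is to force these cycles although every job chooses its own route. We pick the leading terms of the processing times so that they satisfy no unintended short integer relations, and we hide a numerical partition problem in the lower-order terms. This way of making a waste-free layout rigid was used for strip packing by Adamaszek et al.~\cite{AKPP16}. Here we need a local version of it, which tolerates idle time elsewhere in the schedule. Theorem~\ref{thm:two} uses the standard tools of geometric rounding and separation of scales (cf.~\cite{SW98,Svi03,BMS05}). Theorem~\ref{thm:many} adapts the technique of jobs with different frequencies, used by Mastrolilli and Svensson~\cite{MS11} for flow shops and job shops.

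\section{Hardness of approximation for three or more machines}

This section proves Theorem~\ref{thm:three}. Fix $m\ge3$. We make no attempt to optimize the constants.

We use the following theorem of Petrank~\cite{Pet94} on three-dimensional matching. The input is a set $T\subseteq\{1,\dots,q\}^3$ in which every value occurs in every coordinate at least once and at most $\kappa$ times. A \emph{matching} is a subset of $T$ in which no two triples agree in any coordinate. For some constants $\kappa$ and $\gamma>0$, it is NP-hard to distinguish inputs with a matching of size $q$ from inputs in which every matching has size at most $(1-\gamma)q$.

We first express this in terms of numbers, following the reduction of Garey and Johnson~\cite{GJ79} to \textsc{4-Partition}. Let $\cP,\cQ,\cR$ be multisets of integers, of sizes $2n$, $n$ and $n$. A \emph{zero quadruple} consists of two members of $\cP$, one of $\cQ$ and one of $\cR$, with sum zero.

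\begin{claim}\label{cl:numbers}
For some constant $\delta>0$, it is NP-hard to distinguish the following two cases, even if all the integers have absolute value polynomial in $n$:
\begin{itemize}
\item (yes-instance) there are $n$ disjoint zero quadruples;
\item (no-instance) there are at most $(1-\delta)n$ disjoint zero quadruples.
\end{itemize}
\end{claim}

\begin{proof}
Let $n=|T|$, so that $q\le n\le\kappa q$, and let $D=2q+1$. For each coordinate and each value, create one copy per occurrence of that value in that coordinate. One of these copies gets the flag $f=1$, and the others get $f=0$. Copies of $x$ in the first coordinate, $y$ in the second and $z$ in the third are represented by
\[
1+fD+xD^2\in\cP,\qquad -1+fD+yD^3\in\cP,\qquad -2fD+zD^4\in\cQ,
\]
respectively. A triple $(x,y,z)\in T$ is represented by $-xD^2-yD^3-zD^4\in\cR$.

The sum of a quadruple has the form $\sum_{i=0}^4d_iD^i$ with $|d_i|<D$, so it vanishes only if every $d_i$ does. Thus a zero quadruple is precisely a triple together with one copy of each of its three entries, where the three flags are equal.

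Given a matching of size $q$, give the flagged copies to its triples and the remaining copies to the other triples. This yields $n$ disjoint zero quadruples. Conversely, in any family of disjoint zero quadruples, at most $n-q$ have flag $0$, and those with flag $1$ form a matching. So we may take $\delta=\gamma/\kappa$.
\cqed\end{proof}

\paragraph{Construction.}
Take an instance from Claim~\ref{cl:numbers}. We may assume that $n$ exceeds any fixed constant. Let $M\ge1$ bound the absolute values of its integers, and set
\[
\eta=10^{-6},\qquad \theta=\frac{\eta}{4mnM},\qquad \tau=(m-3)\theta<\eta .
\]
Replace each integer $s$ by $\sigma=4m\theta s$. Then $|\sigma|\le\eta/n$, and $\sigma$ is an integer multiple of $4m\theta$.

Call the first three machines $A$, $B$ and $C$. Each number $\sigma$ gives one job, whose \emph{type} is $P$, $Q$ or $R$ according to its multiset. The processing times are as follows.
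\[
\begin{array}{c|cccc}
\text{type} & A & B & C & \text{each other machine}\\ \hline
P & 110+\sigma & 80+\sigma & 1 & \theta\\
Q & 150-\sigma & 170-\sigma & 133 & \theta\\
R & 10-\sigma & 50-\sigma & 2 & \theta
\end{array}
\]
Multiplying by $1/\theta$ turns these into positive, polynomially bounded integers. We keep the present scale for readability.

The \emph{nominal length} of an operation on $A$ or $B$ is its length with $\sigma$ replaced by $0$. The nominal lengths add up to $380n$ on each of these two machines. Every job has total length less than $454$, and its operations outside $A,B,C$ have total length $\tau$.

\paragraph{From partition to schedule.}
Consider a zero quadruple with numbers $\sigma_1,\sigma_2$ of type $P$, $\sigma_3$ of type $Q$ and $\sigma_4$ of type $R$. Put
\[
u=110+\sigma_1,\qquad v=170-\sigma_3,\qquad w=220+\sigma_1+\sigma_2=220-\sigma_3-\sigma_4 ,
\]
and arrange the four jobs as in Table~\ref{tab:block}. Each job performs its operations on the other $m-3$ machines immediately before the listed ones.

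\begin{table}[htbp]
\[
\begin{array}{l|lll}
\text{job} & \text{first} & \text{second} & \text{third}\\ \hline
P,\ \sigma_1 & B\colon[-80-\sigma_1,\,0] & A\colon[0,\,u] & C\colon[u,\,u+1]\\
Q,\ \sigma_3 & A\colon[-150+\sigma_3,\,0] & B\colon[0,\,v] & C\colon[v,\,v+133]\\
P,\ \sigma_2 & C\colon[u-1,\,u] & A\colon[u,\,w] & B\colon[w,\,w+80+\sigma_2]\\
R,\ \sigma_4 & C\colon[v-2,\,v] & B\colon[v,\,w] & A\colon[w,\,w+10-\sigma_4]
\end{array}
\]
\caption{The jobs of a zero quadruple. They form a cycle of swaps at times $0$, $u$, $w$ and $v$.}\label{tab:block}
\end{table}

No two of these operations overlap on a machine. Up to an error of $3\eta/n$ at each end, machine $A$ is used within $[-150,230]$, machine $B$ within $[-80,300]$, and machine $C$ within $[109,303]$.

In a yes-instance we have $n$ disjoint zero quadruples. Shift the $k$-th arrangement by $k(380+1/n)$. Then different arrangements do not overlap on $A$, $B$ or $C$. The starting times of any two jobs differ by more than $1>\tau$, so there is no overlap on the other machines either. After translating the schedule to start at time $0$, its makespan is at most
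\begin{equation}\label{eq:yes}
(n-1)(380+1/n)+454\le 380n+75 .
\end{equation}

\paragraph{From schedule to partition.}
Let $\eps=10^{-9}\delta$, and fix a schedule of makespan at most $(380+\eps)n$. We will find more than $(1-\delta)n$ disjoint zero quadruples.

A \emph{break} is a maximal idle interval of machine $A$ or of machine $B$ that is longer than $\eta$. The unbounded intervals before the first and after the last operation of each of these machines count as breaks. The \emph{window} of a job that starts at time $t$ is $[t-10^4,t+10^4]$. A job of type $Q$ is \emph{good} if no break meets its window.

\begin{claim}\label{cl:good}
More than $(1-\delta)n$ jobs are good.
\end{claim}

\begin{proof}
Each of $A$ and $B$ has load at least $380n-1$. Hence there are at most $2(\eps n+1)/\eta+4$ breaks. Suppose that a break on machine $X$ meets the window of a job of type $Q$. The operation of this job on $X$ lies outside the break, within distance $10^4+454$ of one of its ends. Such operations are longer than $149$, so one break affects at most $150$ jobs of type $Q$. The number of jobs of type $Q$ that are not good is therefore at most $0.3\,\delta n+O(1)<\delta n$.
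\cqed\end{proof}

Call a job \emph{forward} if it visits $C$ after both $A$ and $B$, \emph{backward} if it visits $C$ before both, and \emph{split} otherwise. For the next four claims, fix a good job $J$ with starting time $t$ and window $W$. Let $W'=[t-9500,t+9500]$. Every job that has an operation meeting $W'$ is contained in $W$.

\begin{claim}\label{cl:lattice}
No job contained in $W$ is split. Moreover, there is a real number $\alpha$ such that all endpoints of the operations on $A$ and $B$ that meet $W$ lie within $0.02$ of $\alpha+10\mathbb{Z}$.
\end{claim}

\begin{proof}
Fewer than $2300$ operations on $A$ meet $W$. The length of each is within $\eta$ of a multiple of $10$, and consecutive ones are at most $\eta$ apart. So all their endpoints lie within $0.005$ of $\alpha+10\mathbb{Z}$, for some $\alpha$. The same holds on $B$, with some $\beta$ in place of $\alpha$.

Let $d$ be the distance from $\alpha-\beta$ to $10\mathbb{Z}$, and take any job contained in $W$. If it is not split, the time between its operations on $A$ and $B$ is at most $\tau$, so $d\le0.011$. If it is split, this time is within $\tau$ of its processing time on $C$. Then $d$ is within $0.011$ of $1$, $3$ or $2$, for type $P$, $Q$ or $R$ respectively. These four possibilities exclude each other.

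Suppose that some job contained in $W$ is split. Then all jobs contained in $W$ have the same type. Let $\ell<\ell'$ be the two nominal lengths of this type; the table of processing times gives $\ell'/\ell\ge17/15$. On the machine where the nominal length is $\ell$, at least $18999/(\ell+2\eta)$ operations meet $W'$. Their jobs are contained in $W$. On the other machine, these jobs need time at least
\[
18999\cdot\frac{\ell'-\eta}{\ell+2\eta}>18999\cdot1.13>2\cdot10^4,
\]
which is more than the length of $W$. Hence no job contained in $W$ is split. Since $J$ is such a job, $d\le0.011$, and the second statement follows.
\cqed\end{proof}

Move each of the endpoints in Claim~\ref{cl:lattice} to the nearest point of $\alpha+10\mathbb{Z}$. We call the result the \emph{rounded picture}. In it, operations have their nominal lengths, and consecutive operations on a machine touch. For each job contained in $W$, one of its operations on $A$ and $B$ ends exactly where the other begins. Call this point the \emph{switch point} of the job.

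A switch point is an endpoint of operations on both machines, so it is not interior to any rounded operation. Also, every operation meeting $W'$ has the switch point of its own job as an endpoint. Nominal lengths are at most $170$, so every subinterval of $W'$ of length $341$ contains a switch point. Let $t_0$ be the switch point of $J$, and let $t_{-4}<\dots<t_4$ be consecutive distinct switch points. They all lie within $2000$ of $t$. For $-4\le k\le3$, \emph{segment $k$} is the interval $[t_k,t_{k+1}]$.

On each of $A$ and $B$, segment $k$ is filled by at most two operations. There can be a \emph{left} one, whose job switches at $t_k$, and a \emph{right} one, whose job switches at $t_{k+1}$.

\begin{claim}\label{cl:segments}
Every segment has a left and a right operation on both machines, and is of one of two kinds:
\begin{itemize}
\item \emph{long}: it has length $220$, with two jobs of type $P$ on $A$, and jobs of types $Q$ and $R$ on $B$;
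\item \emph{short}: it has length $160$, with jobs of types $Q$ and $R$ on $A$, and two jobs of type $P$ on $B$.
\end{itemize}
\end{claim}

\begin{proof}
The length of a segment is a sum of one or two nominal lengths on $A$, and also on $B$. These sums are
\begin{align*}
\text{on }A:&\quad 10,\ 20,\ 110,\ 120,\ 150,\ 160,\ 220,\ 260,\ 300;\\
\text{on }B:&\quad 50,\ 80,\ 100,\ 130,\ 160,\ 170,\ 220,\ 250,\ 340.
\end{align*}
Each sum arises in only one way on its machine. The only common values are $110+110=170+50$ and $150+10=80+80$.
\cqed\end{proof}

It follows that exactly two jobs switch at each $t_k$. One has type $P$ and is denoted $P_k$. The other has type $Q$ or $R$ and is denoted $S_k$. Since $S_0=J$, the job $S_k$ has type $Q$ for even $k$ and type $R$ for odd $k$. Long and short segments alternate, because $P_k$ changes machine at $t_k$.

Next we use machine $C$ to determine the routes.

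\begin{claim}\label{cl:routes}
Let $k\in\{0,2\}$. If $S_k$ is forward, then $P_{k+1}$ and $S_{k+1}$ are backward, and $P_{k+2}$ and $S_{k+2}$ are forward.
\end{claim}

\begin{proof}
A forward job starts on $C$ within $0.03$ of the end of its later operation in the rounded picture. Likewise, a backward job ends on $C$ within $0.03$ of the start of its earlier operation in that picture.

Suppose that segment $k$ is long. The operation of $S_k$ in it ends at $t_{k+1}-50$, so $S_k$ occupies $C$ throughout $[t_{k+1},t_{k+1}+82]$. Segment $k+1$ is short. Its left operations end, and its right operations begin, at the points $t_{k+1}+10$ and $t_{k+1}+80$.

Suppose instead that segment $k$ is short. The operation of $S_k$ in it ends at $t_{k+1}-10$, so $S_k$ occupies $C$ throughout $[t_{k+1},t_{k+1}+122]$. Segment $k+1$ is long, and the corresponding points are $t_{k+1}+50$ and $t_{k+1}+110$.

In both cases, $S_k$ occupies $C$ at all times within distance $1$ of the two points. No other job can start or end an operation on $C$ within $0.03$ of them. Hence $P_{k+1}$ and $S_{k+1}$ are not forward, and $P_{k+2}$ and $S_{k+2}$ are not backward. None of them is split, by Claim~\ref{cl:lattice}.
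\cqed\end{proof}

A \emph{block} consists of four jobs that are consecutive on machine $A$, of which the first two are forward and the last two are backward. Two different occurrences of this pattern in a sequence cannot overlap. Thus distinct blocks are disjoint.

\begin{claim}\label{cl:block}
If $J$ is forward, then the next job of type $Q$ on machine $A$ is forward and lies in a block that is a zero quadruple. If $J$ is backward, then the previous job of type $Q$ on machine $A$ is backward and lies in such a block.
\end{claim}

\begin{proof}
Suppose that $J$ is forward. The next job of type $Q$ on $A$ is $S_2$. Two applications of Claim~\ref{cl:routes} show that $P_2,S_2$ are forward and $P_3,S_3$ are backward. These four jobs are consecutive on $A$, and those switching at $t_2$ come first. So they form a block, and it remains to show that their numbers add up to zero.

We return to the actual schedule. For $X\in\{A,B\}$, let $[s_X,e_X]$ and $[s'_X,e'_X]$ be the actual intervals of the left and right operations of segment $2$ on $X$. The job that starts on $B$ at time $s_B$ leaves $A$ no earlier than $s_B-\tau$. Its operation on $A$ precedes $[s_A,e_A]$, so $s_A\ge s_B-\tau$. The same argument applies with the machines exchanged, and at the other end of the segment. Therefore
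\begin{equation}\label{eq:ends}
|s_A-s_B|\le\tau,\qquad |e'_A-e'_B|\le\tau .
\end{equation}

The left job on $X$ is forward, so it starts on $C$ at a time in $[e_X,e_X+\tau]$. The right job on $X$ is backward, so it ends on $C$ at a time in $[s'_X-\tau,s'_X]$. If the left job came first on $C$, we would have $s'_X-e_X\ge2$, and $W$ would contain a break. Hence the right job comes first on $C$, which gives
\begin{equation}\label{eq:gap}
0\le s'_X-e_X\le2\tau .
\end{equation}

By \eqref{eq:ends} and \eqref{eq:gap}, the total length of the two operations on $A$ differs from that on $B$ by at most $4\tau<4m\theta$. Whether the segment is long or short, this difference equals, up to sign, the sum of the four numbers $\sigma$. That sum is an integer multiple of $4m\theta$, so it is zero.

If $J$ is backward, reverse time. This exchanges forward and backward jobs, and the same reasoning, including Claim~\ref{cl:routes}, applies to $t_0,t_{-1},\dots,t_{-4}$.
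\cqed\end{proof}

Map every good job to the job of type $Q$ supplied by Claim~\ref{cl:block}. This map is injective on forward jobs and on backward jobs, and it preserves being forward or backward. Hence it is injective. A zero quadruple contains only one job of type $Q$, and blocks are disjoint. By Claim~\ref{cl:good}, we obtain more than $(1-\delta)n$ disjoint zero quadruples.

So every schedule for a no-instance has makespan greater than $(380+\eps)n$. For large $n$, this exceeds the bound~\eqref{eq:yes} by a factor of more than $1+\eps/760$. Theorem~\ref{thm:three} follows with $\eps_0=\eps/760$.

\section{An approximation scheme for two machines}

This section proves Theorem~\ref{thm:two}. Call the machines $A$ and $B$. A job is \emph{double} if it has two operations and \emph{single} if it has one. We write $|j|$ for the total length of job $j$, and $\Lambda=\sum_j|j|$. Since $\OPT\ge\Lambda/2$, it suffices to find a schedule of makespan $\OPT+O(\eps)\Lambda$, for any fixed $\eps$ such that $1/\eps\ge2$ is an integer.

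We first describe schedules without using starting times. An \emph{event} is either one double job with a chosen route, or two double jobs with opposite routes. A \emph{plan} partitions the double jobs into a sequence of events $E_1,\dots,E_k$, and assigns every single job to one of the \emph{segments} $0,\dots,k$. A job of $E_i$ has its first operation in segment $i-1$ and its second in segment $i$. The \emph{length} of a segment is the larger of its two machine loads. The \emph{cost} of the plan is the sum of these lengths.

\begin{claim}\label{cl:plans}
Every plan can be turned, in polynomial time, into a schedule whose makespan is at most its cost. The minimum cost of a plan is $\OPT$.
\end{claim}

\begin{proof}
Given a plan, lay out its segments one after another. On each machine, a segment has at most one operation from the preceding event and at most one from the following event. Put the former at the left end, the latter at the right end, and the single jobs between them. Then no job waits.

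Conversely, take a schedule and a moment at which some double job changes machine. This moment is an endpoint of operations on both machines, so it is not interior to any operation. Two jobs that change machine at the same moment have opposite routes. Cutting the schedule at all such moments gives a plan whose cost is at most the makespan.
\cqed\end{proof}

In particular, lengthening an operation by $x$ increases the optimum by at most $x$. Shortening an operation does not increase the cost of any plan.

\paragraph{Rounding.}
In every double job, raise the shorter operation to at least $\eps$ times the longer one. Then round all operation lengths up to powers of $1+\eps$. The total increase is at most $3\eps\Lambda$. By Claim~\ref{cl:plans}, it suffices to treat the rounded instance.

Put a job $j$ in \emph{band} $b$ if $\eps^{-b}\le|j|<\eps^{-b-1}$. For some residue modulo $1/\eps$, the bands with this residue hold at most an $\eps$ fraction of the total length. Remove their jobs; we run them one after another at the end, at an extra cost of $O(\eps)\Lambda$. From now on, $\OPT$ and $\Lambda$ refer to the remaining instance.

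The removed bands divide the remaining jobs into nonempty groups $G_1,\dots,G_h$, numbered from the longest jobs to the shortest. We have
\begin{equation}\label{eq:scales}
|j'|\le\eps|j|\qquad\text{whenever } j\in G_g,\ j'\in G_{g'} \text{ and } g<g'.
\end{equation}

Within a group, job lengths differ by a factor of at most $\eps^{-1/\eps}$. Every operation is at least an $\eps/4$ fraction of its job. So a group has $O_\eps(1)$ distinct kinds of jobs, and polynomially many subsets up to exchanging identical jobs. We can compute an optimal plan for each of these subsets by dynamic programming. A state records the multiset of jobs used so far and the kinds and routes of the jobs in the last event. A transition chooses the single jobs of the next segment, and then either chooses the next event or ends the plan.

The groups still interact, since a single job can run alongside a job of an earlier group. A \emph{selection} consists of sets $K_g\subseteq G_g$, where $K_g$ contains all double jobs of $G_g$. Let $c_g$ be the optimal makespan of $K_g$, and let $p_X(S)$ be the load of a set of jobs $S$ on machine $X$. The selection is \emph{$V$-feasible} if, for all $1\le i\le h$ and $X\in\{A,B\}$,
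\begin{equation}\label{eq:feasible}
p_X(G_1\cup\dots\cup G_{i-1})+p_X(G_i\setminus K_i)+\sum_{g\ge i}c_g\le V .
\end{equation}

\paragraph{From schedule to selection.}
We first show that an optimal schedule nearly satisfies these inequalities.

\begin{claim}\label{cl:selection}
There is an $(\OPT+3\eps\Lambda)$-feasible selection.
\end{claim}

\begin{proof}
Fix an optimal schedule. Each job occupies an interval of time. Omit from $K_g$ exactly those single jobs whose interval is contained in the interval of one job of an earlier group. Let $Y_g$ be the union of the intervals of the jobs in $K_g$, and let $Z_g$ be the corresponding union for $G_1\cup\dots\cup G_{g-1}$. Write $\lambda$ for the total length of such a set.

The operations counted in the first two terms of~\eqref{eq:feasible} all run on $X$ during $Z_i$. These terms therefore add up to at most $\lambda(Z_i)$. Keeping only the jobs of $K_g$ and cutting out the time outside $Y_g$ shows that $c_g\le\lambda(Y_g)$. The sets $Y_g\setminus Z_g$ for $g\ge i$ are disjoint from each other and from $Z_i$. So the left side of~\eqref{eq:feasible} is at most $\OPT+\sum_g\lambda(Y_g\cap Z_g)$.

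A job $j$ overlaps at most three selected jobs of later groups. Indeed, as there are only two machines, at most one job runs across the start of $j$ and at most one runs across its end. Any further such job is contained in the interval of $j$, so it is double. It must then change machine at the same moment as $j$, and at most one job does so. By~\eqref{eq:scales}, $\sum_g\lambda(Y_g\cap Z_g)\le3\eps\Lambda$.
\cqed\end{proof}

For a given $V$, we search for a $V$-feasible selection greedily. For $i=h,h-1,\dots,1$, choose $K_i$ with the least $c_i$ among the sets that satisfy the two inequalities~\eqref{eq:feasible} for this $i$. Suppose that some $V$-feasible selection exists. By induction, the greedy sum $\sum_{g>i}c_g$ is no larger than the corresponding sum for that selection. Its $i$-th set is therefore available to the greedy algorithm, which never gets stuck. Trying $V=\eps\Lambda,2\eps\Lambda,\dots$, we find in polynomial time a $V$-feasible selection with $V\le\OPT+4\eps\Lambda$.

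\paragraph{From selection to schedule.}
It remains to place the omitted jobs.

\begin{claim}\label{cl:insert}
A $V$-feasible selection can be turned, in polynomial time, into a schedule of makespan at most $V+2\eps\Lambda$.
\end{claim}

\begin{proof}
Take an optimal plan for each nonempty $K_g$, and one extra segment that is initially empty. Insert the omitted jobs in increasing order of their group index. For an omitted job on machine $X$, look for a segment of an earlier group whose current load on $X$ is less than its original length. Put the job there if such a segment exists, and in the extra segment otherwise. Finally, run the plans and the extra segment one after another.

By~\eqref{eq:scales}, each segment of group $g$ grows by at most $\eps\min_{j\in K_g}|j|$. The plan for $K_g$ has at most twice as many segments as $K_g$ has jobs. So the plans together cost at most $\sum_gc_g+2\eps\Lambda$.

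Suppose that the extra segment receives a job on $X$, and let the last such job belong to $G_i$. When this job is inserted, the segments of the groups before $i$ carry a load of at least $\sum_{g<i}c_g$ on $X$. At that time, all jobs in these segments and in the extra segment come from $G_1\cup\dots\cup G_{i-1}\cup(G_i\setminus K_i)$. By~\eqref{eq:feasible}, the extra segment has load at most $V-\sum_gc_g$ on $X$. This bound also holds if it receives no job on $X$, by~\eqref{eq:feasible} for $i=1$. Adding the length of the extra segment to the cost of the plans proves the claim.
\cqed\end{proof}

We obtain a schedule of makespan at most $\OPT+6\eps\Lambda$. Together with the losses from rounding and from the removed bands, this proves Theorem~\ref{thm:two}.

\section{Hardness of approximation for many machines}

This section proves Theorem~\ref{thm:many}. We use a theorem of Khot~\cite{Kho01}, in the bounded-degree form also used in~\cite{MS11}. For every sufficiently large constant $K$ there is a constant $\Delta$ for which the following task is NP-hard. Given an $N$-vertex graph of maximum degree at most $\Delta$, distinguish the case that it is $K$-colorable from the case that every independent set has at most $\rho N$ vertices, where $\rho=K^{-(\log K)/25}$.

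\paragraph{Construction.}
Let the vertices be $0,\dots,N-1$. Compute greedily a proper coloring $f$ with colors $0,\dots,\Delta$. Set $r=4\Delta(\Delta+1)$ and $H=N\Delta r^\Delta$. Every vertex $v$ gets its own machine and $r^{f(v)}$ identical jobs. Each of these jobs has a \emph{main} operation of length $\ell_v=H/r^{f(v)}$ on the machine of $v$. It also has a unit operation on the machine of every neighbor $u$ with $f(u)<f(v)$. Since $K$ and $\Delta$ are constants, the instance has polynomial size.

\paragraph{From coloring to schedule.}
Let $I$ be an independent set. For $v\in I$ and $0\le i<r^{f(v)}$, start the $i$-th job of $v$ at time $v\Delta+i(\ell_v+N\Delta)$, with its main operation first. The jobs of one vertex do not overlap. Main operations use machines in $I$, and unit operations use machines outside $I$. As $\ell_v$ is a multiple of $N\Delta$, the unit operations of $v$ lie in $[v\Delta,(v+1)\Delta]$ modulo $N\Delta$. So unit operations of different vertices do not collide. All jobs of $v$ end by time $r^{f(v)}(\ell_v+N\Delta)\le2H$. If the graph is $K$-colorable, scheduling its color classes in turn gives makespan at most $2KH$.

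\paragraph{From schedule to independent set.}
Fix any schedule. Call a job of $v$ \emph{spoiled} if its main operation overlaps in time with a main operation of a neighbor $u$ with $f(u)<f(v)$.

\begin{claim}\label{cl:spoiled}
At most half of the jobs of each vertex are spoiled.
\end{claim}

\begin{proof}
Suppose that a job of $v$ is spoiled by a main operation of $u$. The job also visits the machine of $u$, necessarily outside that operation. Since the job never waits, its time interval contains an endpoint of that operation in its interior. There are at most $2\Delta r^{f(v)-1}$ such endpoints. Each is interior to at most $\Delta+1$ jobs of $v$, because these jobs use at most $\Delta+1$ machines. So at most $2\Delta(\Delta+1)r^{f(v)-1}=r^{f(v)}/2$ jobs of $v$ are spoiled.
\cqed\end{proof}

The main operations of unspoiled jobs thus have total length at least $NH/2$. At all but finitely many moments, the vertices whose machines are running such operations form an independent set. If every independent set has at most $\rho N$ vertices, the makespan is therefore at least $H/(2\rho)$. The ratio between the two cases is at least $1/(4K\rho)$, which tends to infinity with $K$. This proves Theorem~\ref{thm:many}.

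\begin{thebibliography}{99}

\bibitem{AKPP16}
A.~Adamaszek, T.~Kociumaka, M.~Pilipczuk, and M.~Pilipczuk.
Hardness of approximation for strip packing.
arXiv:1610.07766, 2016.

\bibitem{BMS05}
N.~Bansal, M.~Mahdian, and M.~Sviridenko.
Minimizing makespan in no-wait job shops.
\emph{Mathematics of Operations Research}, 30(4), 2005.

\bibitem{BDST17}
J.-C.~Billaut, F.~Della Croce, F.~Salassa, and V.~T'kindt.
No-idle, no-wait: when shop scheduling meets dominoes, Eulerian and Hamiltonian paths.
arXiv:1707.02849, 2017.

\bibitem{GJ79}
M.~R. Garey and D.~S. Johnson.
\emph{Computers and Intractability}.
Freeman, 1979.

\bibitem{GS76}
T.~Gonzalez and S.~Sahni.
Open shop scheduling to minimize finish time.
\emph{Journal of the ACM}, 23(4), 1976.

\bibitem{Kho01}
S.~Khot.
Improved inapproximability results for MaxClique, chromatic number and approximate graph coloring.
In \emph{FOCS}, 2001.

\bibitem{MS11}
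M.~Mastrolilli and O.~Svensson.
Hardness of approximating flow and job shop scheduling problems.
\emph{Journal of the ACM}, 58(5), 2011.

\bibitem{MS13}
M.~Mucha and M.~Sviridenko.
No-wait flowshop scheduling is as hard as asymmetric traveling salesman problem.
arXiv:1302.2551, 2013.

\bibitem{Pet94}
E.~Petrank.
The hardness of approximation: gap location.
\emph{Computational Complexity}, 4, 1994.

\bibitem{SC79}
S.~Sahni and Y.~Cho.
Complexity of scheduling shops with no wait in process.
\emph{Mathematics of Operations Research}, 4(4), 1979.

\bibitem{SW98}
S.~V. Sevastianov and G.~J. Woeginger.
Makespan minimization in open shops: a polynomial time approximation scheme.
\emph{Mathematical Programming}, 82, 1998.

\bibitem{SS99}
J.~B. Sidney and C.~Sriskandarajah.
A heuristic for the two-machine no-wait openshop scheduling problem.
\emph{Naval Research Logistics}, 46(2), 1999.

\bibitem{Svi03}
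M.~Sviridenko.
Makespan minimization in no-wait flow shops: a polynomial time approximation scheme.
\emph{SIAM Journal on Discrete Mathematics}, 16(2), 2003.

\bibitem{W+97}
D.~P. Williamson, L.~A. Hall, J.~A. Hoogeveen, C.~A.~J. Hurkens, J.~K. Lenstra, S.~V. Sevast'janov, and D.~B. Shmoys.
Short shop schedules.
\emph{Operations Research}, 45(2), 1997.

\bibitem{Woe04}
G.~J. Woeginger.
Inapproximability results for no-wait job shop scheduling.
\emph{Operations Research Letters}, 32(4), 2004.

\end{thebibliography}

\end{document}
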